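\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\title[Neighborhood Complexes of Random Graphs]{Domination, Neighborhood Complex Homology, and the Lov\'asz Bound for Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Neighborhood complex, random graph, independence complex, graph domination, box complex}
\subjclass[2020]{05C80, 05E45, 05C15, 05C69, 55U10}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\lk}{lk}
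\DeclareMathOperator{\idx}{index}

\begin{document}

\begin{abstract}
We locate the homology of the neighborhood complex of a random graph. For $G(n,1/2)$ it lies in dimensions $(2+o(1))\log_2 n$, and this is also the connectivity. For $G(n,n^{-\alpha})$, with $0<\alpha<1/2$ and $2/\alpha$ not an integer, the complex is homotopy equivalent to a wedge of spheres of dimension $\lfloor 2/\alpha\rfloor-1$. Thus Lov\'asz's bound on the chromatic number is asymptotic to the clique number in the first case and equal to it in the second. This closes the gaps left by Kahle in 2007 and corrects the upper bound on connectivity stated there.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with neighborhood complex $\N(G)$, whose faces are the sets of vertices having a common neighbor. Write $\conn\N(G)$ for the largest $k$ such that $\N(G)$ is $k$-connected. In his proof of Kneser's conjecture, Lov\'asz \cite{lovasz} showed that $\chi(G)\geq\conn\N(G)+3$. To know what this bound gives for a typical graph, one has to answer the following.

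\begin{question}\label{mainq}
If $G$ is the random graph $G(n,p)$, what is $\conn\N(G)$, and in which dimensions does $\N(G)$ have homology?
\end{question}

This question was taken up by Kahle \cite{kahle}. Put $L=\log n/\log(1/p)$, so that the clique number $\omega(G)$ is about $2L$. Kahle showed that the homology is confined to dimensions between roughly $L$ and $4L$. For real coefficients, Shukla and Yogeshwaran \cite{sy} later sharpened the logarithmic term in his vanishing threshold, without changing its exponent. We know of no improvement to either of the constants $1$ and $4$.

We show that both can be replaced by $2$. Our starting point is a translation into the language of dominating sets.

\begin{observation}
The faces of $\N(G)$ are the sets which fail to dominate the complement of $G$. Up to a shift by one, $\N(G)$ has the homology of the independence complex of a bipartite graph (Lemma \ref{susp}).
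\end{observation}

This makes available the method of Dao and Schweig \cite{ds}. They bound the projective dimension of an edge ideal, and hence the connectivity of an independence complex, by deleting vertices one at a time and controlling each link by induction. The induction is stated once, in axiomatic form, and is then run on various domination parameters (see also \cite{ah} and \cite{mesh}). Here the domination bound reaches only dimension $L$. To go further, we show that the deletion process also yields \emph{generators} for a homology group, each with few vertices outside a prescribed set. The neighborhood of a new random vertex then cones off a definite proportion of the group.

The outcome is an answer to Question \ref{mainq}. With high probability, the following hold.
\begin{enumerate}
\item If $p$ is bounded away from $1$ and $L\to\infty$ (for instance, if $p=1/2$), then $\conn\N(G)$ and all dimensions of nonzero reduced integer homology lie between
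\[
2L-O(\log^2L)\qquad\text{and}\qquad 2L+O(\sqrt L\log L).
\]
See Theorem \ref{densemain}.
\item If $p=n^{-\alpha}$ with $0<\alpha<1$ and $2/\alpha\notin\Z$, then the homology is free and occurs only in dimension $\lfloor2/\alpha\rfloor-1$. For $\alpha<1/2$ the complex has the homotopy type of a wedge of spheres, and $\conn\N(G)+3=\omega(G)$. See Theorem \ref{sparsemain}.
\end{enumerate}
We obtain matching results for the $\Z_2$-index of the box complex (Corollary \ref{index}). Statement (1) contradicts the assertion in \cite{kahle} that the connectivity is at most about two thirds of the clique number. We discuss this in Example \ref{retract}.

Section \ref{background} fixes notation and records the deletion argument. Section \ref{meta} contains the axiomatized induction and its two applications, which give vanishing below $2L$. Vanishing above $2L$ is proved in Section \ref{upper}. In Section \ref{connsec} we combine the two and compare them with earlier bounds, and Section \ref{last} collects remarks and questions.

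\section{Preliminaries and Background}\label{background}

\subsection{Graph Theory}

Graphs are finite and simple. For a set $X$ of vertices, $\Gamma(X)$ is the set of vertices adjacent to \emph{every} member of $X$. Logarithms are natural unless a base is shown. We abbreviate ``with probability tending to $1$ as $n\to\infty$'' to \emph{w.h.p.}, and we always write $L=\log n/\log(1/p)$, so that $np^L=1$. Standard facts on $G(n,p)$ can be found in \cite{bollobas}.

\begin{definition}
Given a bipartite graph with left side $P$ and right side $Q$, its \emph{biclique complex} $K(P,Q)$ has as faces the sets $A\sqcup B$, with $A\subseteq P$ and $B\subseteq Q$, such that every vertex of $A$ is adjacent to every vertex of $B$. Either part may be empty. The \emph{type} of the face is $(|A|,|B|)$.
\end{definition}

This is the independence complex of the bipartite complement. If $G$ is any graph and $P,Q\subseteq V(G)$, possibly overlapping, then $K(P,Q)$ is formed from a left copy of $P$ and a right copy of $Q$, with adjacency taken from $G$. We set $K(G)=K(V(G),V(G))$. Since $G$ has no loops, the two parts of a face of $K(G)$ are disjoint as subsets of $V(G)$.

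\subsection{Topological Background}

It is convenient to grade chains by the number of vertices in a face, which we call the \emph{degree}. Accordingly we write
\[
\HH_D(\Delta)=\tilde H_{D-1}(\Delta).
\]
Thus $\HH_D(\Delta)=0$ for $D<0$, and $\HH_0(\Delta)\neq0$ only when $\Delta=\{\emptyset\}$. In this section the coefficients are $\Z$ or a field. For each vertex $v$ there is an exact sequence
\begin{equation}\label{les}
\HH_D(\Delta-v)\longrightarrow\HH_D(\Delta)\longrightarrow\HH_{D-1}(\lk v),
\end{equation}
the topological form of the sequence used in \cite[Lemma 3.2]{ds}. We need a version in which many vertices are deleted.

Fix a set $W$ of vertices, and let $\Delta[W]$ be the induced subcomplex. Call a face $\rho$ \emph{outer} if $\rho\cap W=\emptyset$, and in that case put
\[
\Delta_\rho=\{\sigma\subseteq W:\sigma\cup\rho\in\Delta\}.
\]

\begin{lemma}\label{delete}
If $\HH_{D-|\rho|}(\Delta_\rho)=0$ for every nonempty outer face $\rho$, then the map $\HH_D(\Delta[W])\to\HH_D(\Delta)$ is onto. If the hypothesis also holds for $\rho=\emptyset$, then $\HH_D(\Delta)=0$.
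\end{lemma}

\begin{proof}
Orient the outer faces. Every chain is uniquely a sum of joins $z=\sum_\rho\rho*z_\rho$, with $z_\rho$ a chain of $\Delta_\rho$, and
\[
\partial(\rho*y)=\partial\rho*y+(-1)^{|\rho|}\rho*\partial y.
\]
Let $z$ be a nonzero cycle of degree $D$. Call $\rho$ \emph{leading} if it has the largest size among the outer faces with $z_\rho\neq0$. Then $z_\rho$ is a cycle of degree $D-|\rho|$. If $z_\rho=\partial y$, subtracting $(-1)^{|\rho|}\partial(\rho*y)$ from $z$ removes the $\rho$-term, and otherwise changes only terms indexed by proper subsets of $\rho$. Repeating this step proves both claims.
\end{proof}

The next lemma is a bipartite form of the domination bound in \cite{ah} and \cite[Theorem 4.4]{ds}.

\begin{lemma}\label{dom}
If $\HH_D(K(P,Q))\neq0$, then some $D$-element subset of $Q$ has no common neighbor in $P$, and likewise with the sides exchanged. In particular, $|P|,|Q|\geq D$.
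\end{lemma}

\begin{proof}
Apply Lemma \ref{delete} with $W=P$. For $\rho\subseteq Q$, the complex $\Delta_\rho$ is the full simplex on $P\cap\Gamma(\rho)$. It has homology only if that set is empty, and then only in degree $0$.
\end{proof}

The complex $K(G)$ is one of the box complexes of $G$, and Csorba \cite{csorba} showed that it is homotopy equivalent to the suspension of $\N(G)$. We need only the homological statement.

\begin{lemma}\label{susp}
If $G$ has at least one vertex, then $\tilde H_k(\N(G))\cong\HH_{k+2}(K(G))$ for all $k$, and at least one of these groups is nonzero.
\end{lemma}

\begin{proof}
Let $K'$ consist of the faces $A\sqcup B$ with $B\in\N(G)$. Lemma \ref{delete}, with $W$ the left side, shows that $K'$ is acyclic. The remaining faces of $K(G)$ are the sets $\emptyset\sqcup B$ with $B\notin\N(G)$. Hence $(K(G),K')$ has the same relative chain complex as $(\Sigma,\N(G))$, where $\Sigma$ is the full simplex on $V(G)$. This gives the isomorphism.

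Exchanging $A$ and $B$ pairs off the nonempty faces of $K(G)$. So its reduced Euler characteristic is odd, which proves the last claim.
\end{proof}

\section{A General Criterion for Vanishing Homology}\label{meta}

Homology in this section has integer coefficients. We are given $n$ and $p\in(0,1)$, an integer $0\leq D_*=O(\log n)$, and positive numbers $\Lambda_0,\ldots,\Lambda_{D_*}$. Put $M=(\log n)^4$.

A \emph{triple} $(D,\lambda,\mu)$ consists of an integer $D\leq D_*$ and real numbers $0<\lambda,\mu\leq n$. Let $|P|$ and $|Q|$ be independent Poisson variables with means $\lambda$ and $\mu$, and join each pair in $P\times Q$ independently with probability $p$. Define
\[
q(D,\lambda,\mu)=\Pr[\HH_D(K(P,Q))\neq0].
\]
Call the triple \emph{terminal} if $D<0$ or $\max\{\lambda,\mu\}p^D\geq M$. Call it \emph{admissible} if it is terminal or $\lambda\mu p^D\geq\Lambda_D$. The following theorem plays the role that \cite[Theorem 3.1]{ds} plays for edge ideals.

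\begin{theorem}\label{ME}
Let $0<\ep\leq1/2$, and suppose that
\begin{enumerate}
\item $\Lambda_{D-1}\leq(1-\ep)^2\Lambda_D$ for $1\leq D\leq D_*$.
\end{enumerate}
Suppose also that for every admissible triple $(D,\lambda,\mu)$ which is not terminal, after possibly exchanging $\lambda$ and $\mu$, there are an integer $s\geq1$ and a number $\delta\in[p,1]$ with the following properties, where $\lambda'=(1-\ep)\lambda$ and $\mu'=(1-\ep)p\mu$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The triples $(D-i,p^i\lambda',\mu')$ for $i>s$, and $(D-i,p^i\lambda',\delta\mu)$ for $i\geq s$, are admissible.
\item $\ep\lambda(\ep p/2)^s\geq\delta M$.
\end{enumerate}
Then, for large $n$, every admissible triple satisfies $q(D,\lambda,\mu)\leq e^{-M/5}$.
\end{theorem}

The proof requires two lemmas. The first refines Lemma \ref{delete} by allowing the links of small faces to have homology in the relevant degree.

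\begin{lemma}\label{generate}
Let $\Delta$ and $W$ be as in Lemma \ref{delete}, and let $s\geq0$. Suppose that the outer faces satisfy
\[
\HH_{D-|\rho|}(\Delta_\rho)=0\ \text{ if }|\rho|>s,\qquad
\HH_{D-1-|\rho|}(\Delta_\rho)=0\ \text{ if }|\rho|<s.
\]
Then $\HH_D(\Delta)$ is generated by the images of the groups $\HH_D(\Delta[W\cup\rho])$, where $\rho$ is outer and $|\rho|\leq s$.
\end{lemma}

\begin{proof}
Let $z$ be a cycle of degree $D$ with leading face $\rho$. If $\rho=\emptyset$, then $z$ lies in $\Delta[W]$. If $|\rho|>s$, we remove the $\rho$-term by a boundary, as in Lemma \ref{delete}.

Suppose $1\leq|\rho|\leq s$. Let $\Delta'$ consist of the faces of $\Delta[W\cup\rho]$ which do not contain $\rho$. Its outer faces are the proper subsets $\rho'$ of $\rho$, and $\Delta'_{\rho'}=\Delta_{\rho'}$. Thus $\HH_{D-1}(\Delta')=0$ by Lemma \ref{delete}. Now $\partial(\rho*z_\rho)=\partial\rho*z_\rho$ is a cycle of $\Delta'$, so it equals $\partial y$ for a chain $y$ of $\Delta'$. Then $\rho*z_\rho-y$ is a cycle of $\Delta[W\cup\rho]$. Subtracting it from $z$ removes the $\rho$-term, and otherwise changes only terms indexed by proper subsets of $\rho$. The process ends after finitely many steps.
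\end{proof}

\begin{lemma}\label{groups}
Let $H=H_1+\cdots+H_m$ be a finitely generated abelian group. Let $\ell$ denote rank or, if $H$ is finite, the base $2$ logarithm of the order. Let $I$ be a random subset of $\{1,\ldots,m\}$ which contains each index with probability at least $\theta$. Then
\[
\E\,\ell\Big(H\Big/\sum_{i\in I}H_i\Big)\leq(1-\theta)\ell(H).
\]
\end{lemma}

\begin{proof}
Put $F_i=(H_1+\cdots+H_i)/(H_1+\cdots+H_{i-1})$, so that $\ell(H)=\sum_i\ell(F_i)$. Filter $\sum_{i\in I}H_i$ by its own partial sums. The quotient belonging to $i\in I$ maps onto $F_i$. Hence $\ell(\sum_{i\in I}H_i)\geq\sum_{i\in I}\ell(F_i)$, and we take expectations.
\end{proof}

Note that Lemma \ref{groups} assumes no independence. In Step 3 below we apply it in two rounds, with a determinant bound on torsion in between. That device is adapted from the work of Hoffman, Kahle, and Paquette \cite{hkp} on Linial--Meshulam complexes.

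\begin{proof}[Proof of Theorem \ref{ME}]
Put $R=10(D_*+1)(2n)^{D_*}$. We show by induction on $D\geq0$ that admissible triples satisfy
\[
q(D,\lambda,\mu)\leq R^{D+1}e^{-M/4}.
\]
This suffices, since $q=0$ for $D<0$ and $R^{D_*+1}=\exp(O(\log^3n))$. For a terminal triple, Lemma \ref{dom} and the first moment method give $q\leq n^De^{-M}$.

Now let $(D,\lambda,\mu)$ be admissible and not terminal, and choose $s$ and $\delta$ as in the statement. Put $\eta=R^De^{-M/4}$. By induction, $q\leq\eta$ for all admissible triples with first entry less than $D$. Split $P$ into independent Poisson sets $P_0,U_1,U_2$ with means $\lambda',\ep\lambda/2,\ep\lambda/2$, and put
\[
H=\HH_D(K(P_0,Q)).
\]
We use the Mecke formula \cite[Chapter 4]{lp} in the following form. In a Poisson set of mean $\nu$, the expected number of $i$-subsets with a given property is $\nu^i/i!$ times the probability that $i$ added points have that property. Note also that $\sum_{i=0}^Dn^i\leq R/10$.

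\smallskip
\emph{Step 1: deleting $U_1\cup U_2$.} For $\rho\subseteq U_1\cup U_2$ of size $i\geq1$, the link of $\rho$ restricted to $P_0\sqcup Q$ is $K(P_0,Q\cap\Gamma(\rho))$. Its homology in degree $D-i$ is governed by the triple $(D-i,\lambda',p^i\mu)$, which is admissible by (1). By Lemma \ref{delete}, the map $H\to\HH_D(K(P,Q))$ is onto, except with probability at most $R\eta/10$.

\smallskip
\emph{Step 2: generators for $H$.} Give the vertices of $Q$ independent uniform labels in $[0,1]$. Let $S\subseteq S'$ be the sets of vertices with labels at most $(1-\ep)p$ and at most $\delta$, respectively. For $\rho\subseteq Q$ write $P_\rho=P_0\cap\Gamma(\rho)$. Call the labeling \emph{good} if
\begin{align*}
\HH_{D-1-|\rho|}(K(P_\rho,S))&=0&&\text{for all }\rho\subseteq Q\setminus S,\\
\HH_{D-1-|\rho|}(K(P_\rho,S'))&=0&&\text{for all }\rho\subseteq Q\setminus S',\\
\HH_{D-|\rho|}(K(P_\rho,S))&=0&&\text{for all }\rho\subseteq Q\setminus S\text{ with }|\rho|>s,\\
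\HH_{D-|\rho|}(K(P_\rho,S'))&=0&&\text{for all }\rho\subseteq Q\setminus S'\text{ with }|\rho|\geq s.
\end{align*}
With $i=|\rho|$, the first two lines are governed by the triples $(D-1-i,p^i\lambda',\mu')$ and $(D-1-i,p^i\lambda',\delta\mu)$. These are admissible by (1), because $\delta\mu\geq\mu'$ and
\[
p^i\lambda'\mu'p^{D-1-i}=(1-\ep)^2\lambda\mu p^D.
\]
The last two lines are governed by the triples in (2). All these triples have first entry less than $D$. So the labeling fails to be good with probability at most $4R\eta/10$.

Call the graph on $P_0\sqcup Q$ \emph{favorable} if, given this graph, the labeling is good with probability at least $1/2$. By Markov's inequality, it is favorable except with probability at most $8R\eta/10$.

For $Y\subseteq Q$, let $H_Y$ be the image of $\HH_D(K(P_0,Y))$ in $H$. Suppose the labeling is good. Lemma \ref{generate}, with $W=P_0\sqcup S'$ and parameter $s-1$, shows that $H$ is the sum of the groups $H_{S'\cup\rho'}$ with $|\rho'|\leq s-1$. Apply the lemma again to each $K(P_0,S'\cup\rho')$, with $W=P_0\sqcup S$ and parameter $s$. We obtain
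\begin{equation}\label{gens}
H=\sum_\rho H_{S\cup\rho},\qquad\text{where }\rho\subseteq Q\setminus S,\quad|\rho|\leq s,\quad|\rho\setminus S'|\leq s-1.
\end{equation}

\smallskip
\emph{Step 3: coning off the generators.} Fix a favorable graph on $P_0\sqcup Q$. Choose a random labeling. Then form a set $Z$ by including each vertex of $S'$ with probability $\ep p/(2\delta)$, and each other vertex of $Q$ with probability $\ep p/2$, independently. The vertices of $Q$ lie in $S\cup Z$ independently, each with probability at most
\[
(1-\ep)p+\ep p/2+\ep p/2=p.
\]
So we can couple $S\cup Z$ with a set $Y\supseteq S\cup Z$ which contains each vertex of $Q$ independently with probability $p$.

Given the labeling, each $\rho$ in \eqref{gens} is contained in $Z$ with probability at least $\theta=(\ep p/2)^s/\delta$. Indeed, either $\rho$ meets $S'$, or $|\rho|\leq s-1$. Let $J$ be any fixed subgroup of $H$, and let $\ell$ be as in Lemma \ref{groups} for the group $H/J$. Applying that lemma whenever the labeling is good gives
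\begin{equation}\label{decay}
\E\,\ell\big(H/(J+H_Y)\big)\leq(1-\theta/2)\,\ell(H/J).
\end{equation}
The neighborhoods of the vertices $u\in U_1\cup U_2$ are independent copies of $Y$. Moreover, $H_{\Gamma(u)}$ maps to zero once $u$ is added, since $K(P_0\cup\{u\},\Gamma(u))$ is a cone. Finally, (3) gives
\[
\E\,(1-\theta/2)^{|U_j|}=e^{-\ep\lambda\theta/4}\leq e^{-M/4}\qquad(j=1,2).
\]

Let $K_1=K(P_0\cup U_1,Q)$, and let $J_1$ be the kernel of $H\to\HH_D(K_1)$. Let $f_0$ and $f_1$ count the faces of degree $D$ in $K(P_0,Q)$ and $K_1$. Apply \eqref{decay} successively to the vertices of $U_1$, with $\ell$ the rank. It follows that $H/J_1$ is infinite with conditional probability at most $f_0e^{-M/4}$.

Now condition on $K_1$, and suppose that $H/J_1$ is finite. Then it embeds in the torsion of the cokernel of the boundary map of $K_1$ from degree $D+1$ to degree $D$. The order of this torsion group divides every nonzero minor whose size is the rank of the map. Each column of the matrix has length $\sqrt{D+1}$, so Hadamard's inequality gives
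\[
\log_2|H/J_1|\leq\tfrac12f_1\log_2(D+1)\leq Df_1.
\]
Apply \eqref{decay} to the vertices of $U_2$, starting from $J=J_1$, with $\ell$ the logarithm of the order. We find that $H\to\HH_D(K(P,Q))$ is nonzero with conditional probability at most $Df_1e^{-M/4}$.

Both $f_0$ and $f_1$ have unconditional expectation at most $(2n)^D$. So the total probability of failure in this step is at most $(D+1)(2n)^De^{-M/4}\leq R\eta/10$.

\smallskip
Outside an event of probability at most $R\eta$, the map $H\to\HH_D(K(P,Q))$ is therefore both onto and zero. This completes the induction.
\end{proof}

One more use of Lemma \ref{delete} takes us from random bipartite graphs to $G(n,p)$.

\begin{corollary}\label{transfer}
Suppose the hypotheses of Theorem \ref{ME} hold, and that $n^2p^{D_*}\geq9\Lambda_{D_*}$. If $G=G(n,p)$, then w.h.p.\ $\tilde H_k(\N(G);\Z)=0$ for all $k\leq D_*-2$.
\end{corollary}

\begin{proof}
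Split $V(G)$ into sets $V_1,V_2$ of sizes $\lfloor n/2\rfloor,\lceil n/2\rceil$. Let $W$ consist of the left copy of $V_1$ and the right copy of $V_2$. An outer face of $K(G)$ has the form $\rho=A\sqcup B$ with $A\subseteq V_2$ and $B\subseteq V_1$, and
\[
K(G)_\rho=K(V_1\cap\Gamma(B),\,V_2\cap\Gamma(A)).
\]
Fix $D\leq D_*$ and any sets $A\subseteq V_2$, $B\subseteq V_1$ of sizes $a,b$ with $a+b\leq D$. The two sides of the displayed complex are determined by the edges inside $V_1$ and inside $V_2$. They are therefore independent of each other and of the edges between $V_1$ and $V_2$. Their sizes are binomial, with means $\lambda=(|V_1|-b)p^b$ and $\mu=(|V_2|-a)p^a$. For large $n$,
\[
\lambda\mu p^{D-a-b}\geq n^2p^D/9\geq\Lambda_{D_*}\geq\Lambda_{D-a-b},
\]
so $(D-a-b,\lambda,\mu)$ is admissible.

A binomial variable with $m$ trials is a thinned Poisson variable of mean $m$, conditioned on the value before thinning being $m$. That event has probability at least $1/(e\sqrt m)$. Hence the displayed complex has homology in degree $D-a-b$ with probability at most $e^2ne^{-M/5}$. There are only $\exp(O(\log^2n))$ choices of $(D,A,B)$. Lemmas \ref{delete} and \ref{susp} finish the proof.
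\end{proof}

It remains to choose the numbers $\Lambda_D$. Our first choice is suited to a fixed dimension.

\begin{theorem}\label{sparselow}
Fix $k\geq0$, and let $G=G(n,p)$ with $n^2p^{k+2}\geq(\log n)^9$. Then w.h.p.\ $\tilde H_i(\N(G);\Z)=0$ for all $i\leq k$.
\end{theorem}

\begin{proof}
Take $D_*=k+2$, $\ep=1/2$ and $\Lambda_D=4^{D+1}M^2$. Condition (1) of Theorem \ref{ME} is clear.

Let $(D,\lambda,\mu)$ be admissible and not terminal, ordered so that $\mu\geq\lambda$. Then $\mu\geq2M$ and $\mu p^D<M$. So the largest integer $a$ with $\mu p^a\geq2M$ satisfies $0\leq a<D$. Put
\[
s=D-a,\qquad\delta=\frac{2M}{\mu p^a}\in(p,1].
\]
For $i\geq s$ we have $\delta\mu p^{D-i}\geq2M$, and for $i>s$ we have $\mu'p^{D-i}\geq\mu p^a/2\geq M$. Thus all the triples in (2) are terminal. For (3), we compute
\[
\frac{\ep\lambda(\ep p/2)^s}{\delta}=\frac{\lambda\mu p^D}{4^{s+1}M}\geq M.
\]
Since $9\Lambda_{k+2}=O(\log^8n)$, Corollary \ref{transfer} applies.
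\end{proof}

When $p$ is constant, the factor $4^D$ above is a power of $n$, which we cannot afford. We avoid it by choosing a much smaller $s$ and obtaining condition (2) from the induction itself.

\begin{theorem}\label{denselow}
Fix $c<1$, and let $G=G(n,p)$ with $p\leq c$ and $L\to\infty$. There is a constant $C=C(c)$ such that w.h.p.\ $\tilde H_k(\N(G);\Z)=0$ for all $k\leq2L-C\log^2L$.
\end{theorem}

\begin{proof}
Put $\ep=1/L$, $\beta=2/(\ep p)$ and $\gamma=2\log\beta$. For $0\leq D\leq2L$, set
\[
\Lambda_D=\beta^4M^2(1-\ep)^{-2D}(D+1)^\gamma.
\]
Condition (1) is again clear. Let $(D,\lambda,\mu)$ be admissible and not terminal, now ordered so that $\lambda\geq\mu$. Take
\[
\delta=1,\qquad s=\left\lceil\frac{(D+1)\log(1/p)}{\gamma}\right\rceil.
\]
For $s\leq i\leq D$ we have $(D+1-i)^\gamma\leq(D+1)^\gamma e^{-\gamma i/(D+1)}\leq p(D+1)^\gamma$. Therefore
\[
\Lambda_{D-i}\leq(1-\ep)^2p\,\Lambda_D\leq p^i\lambda'\mu'p^{D-i},
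\]
which gives (2). Next, $\lambda\geq\Lambda_D^{1/2}p^{-D/2}\geq\beta^2Mp^{-D/2}$ and $\beta^{-s}\geq\beta^{-1}p^{(D+1)/2}$. Hence
\[
\ep\lambda\beta^{-s}\geq\ep\beta\sqrt p\,M\geq M,
\]
which is (3).

Since $p\leq c$, both $\log\beta$ and $\log M$ are $O(\log L\cdot\log(1/p))$; for $\log M$, use $\log n=L\log(1/p)$. Also $(1-\ep)^{-2D}=O(1)$. It follows that
\[
\log(9\Lambda_D)=O(\log^2L\cdot\log(1/p))
\]
uniformly for $D\leq2L$. As $n^2p^D=p^{D-2L}$, Corollary \ref{transfer} applies with $D_*=\lfloor2L-C\log^2L\rfloor+2$ once $C$ is large enough.
\end{proof}

\section{Clusters of Bicliques and Vanishing in High Dimensions}\label{upper}

We now turn to the other end of the range. The result holds for all induced subcomplexes of $K(G)$ and all fields at once.

\begin{theorem}\label{high}
Let $G=G(n,p)$. In each of the following cases, w.h.p.\ we have $\HH_D(K(P,Q);\mathbf k)=0$ for all $D\geq D_0$, all $P,Q\subseteq V(G)$, and all fields $\mathbf k$.
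\begin{enumerate}
\item $p=n^{-\alpha}$ for a fixed $0<\alpha<1$, and $D_0=\lfloor2L\rfloor+2$.
\item $p\leq c<1$ and $L\to\infty$, and $D_0=2L+C\sqrt L\log L$ for a suitable constant $C=C(c)$.
\end{enumerate}
\end{theorem}

For the rest of this section homology is taken over a field. None of the random events we use will depend on the field.

For random clique complexes, Kahle \cite{kahleclique} proves vanishing by growing a cycle one face at a time and counting edges. Here an unbalanced face gains too few edges from a new vertex, so we work with balanced faces only.

\begin{definition}
Fix $D\geq2$, and put $a=\lceil D/2\rceil$ and $b=\lfloor D/2\rfloor$. A \emph{block} is a face of $K(G)$ of type $(a,b)$. Two blocks are adjacent if they contain a common face of type $(a-1,b-1)$, and a \emph{cluster} is a connected component of this relation. A set $T\subseteq V(G)$ is a \emph{$j$-core} of a cluster if each of its blocks has at most $j$ vertices outside $T$.
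\end{definition}

The first lemma reduces the problem to cores. The operator $\partial'\partial''$ is used in its proof much as $\partial\bar\partial$ is used in Bott--Chern cohomology (compare \cite{schweitzer}).

\begin{lemma}\label{localize}
Let $0\leq j<b$, and suppose every cluster has a $j$-core of size at most $t$. If $\HH_D(K(P,Q))\neq0$ for some $P,Q\subseteq V(G)$, then $\HH_r(K(P',Q'))\neq0$ for some $r\in[D-j,D]$ and some $P',Q'\subseteq V(G)$ with $|P'\cup Q'|\leq t$.
\end{lemma}

\begin{proof}
Write $\partial=\partial'+\partial''$, where $\partial'$ removes left vertices and $\partial''$ removes right vertices. These operators square to zero and anticommute. For $T\subseteq V(G)$, let $K_T$ consist of the faces of $K=K(P,Q)$ with at most $j$ vertices outside $T$. We first note the following.

\smallskip
$(*)$ \emph{If $x$ is a chain of $K$ of type $(e,f)$ with $e\geq1$ and $\partial'x=0$, then $x=\partial'y$ for a chain $y$ of type $(e+1,f)$. If $x$ lies in $K_T$ and $e>j$, we may take $y$ in $K_T$.}
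\smallskip

Indeed, for each right part $B$, the terms of $x$ with that right part give a cycle in the simplex on $P\cap\Gamma(B)$. If this cycle is nonzero, fill it by coning from one of its vertices. In the second case that vertex can be chosen in $T$. The same statement holds for $\partial''$, with $e$ and $f$ exchanged.

Next we claim that a cycle $z$ of degree $D$ whose component $z_{a,b}$ vanishes is a boundary in $K$. Its terms with more than $a$ left vertices form a cycle $z^+$, and the other terms form a cycle $z^-$. The component of $z^+$ with the fewest left vertices is killed by $\partial'$, so it equals $\partial'y$ by $(*)$. Subtracting $\partial y$ raises the least number of left vertices that occurs. Repeating this shows that $z^+$ is a boundary, and $z^-$ is handled symmetrically.

Now let $z$ be a cycle of degree $D$ which is not a boundary. From the equation $\partial''z_{a,b}+\partial'z_{a+1,b-1}=0$ we get $\partial'\partial''z_{a,b}=0$. Split $z_{a,b}$ into pieces according to clusters. Distinct clusters share no face of type $(a-1,b-1)$, so each piece $w$ satisfies $\partial'\partial''w=0$.

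Let $T$ be a $j$-core of size at most $t$ for the cluster of $w$. We extend $w$ to a cycle $\hat w$ of $K_T$. Start with $w_0=w$, and use $(*)$ to find chains $w_h$ of $K_T$, of type $(a+h,b-h)$, with
\[
\partial'w_h=-\partial''w_{h-1}\qquad(1\leq h\leq b).
\]
This is possible at each stage, because the equation for $w_h$ implies $\partial'\partial''w_h=0$. Do the same in the opposite direction, and let $\hat w$ be the sum of $w$ and all these chains.

The cycle $z-\sum\hat w$ has no component of type $(a,b)$, so it is a boundary. Hence some $\hat w$ is not a boundary, and $\HH_D(K_T)\neq0$ for the corresponding $T$. Apply Lemma \ref{delete} to $K_T$, with $W$ the set of vertices coming from $T$. It gives an outer face $\rho=A\sqcup B$, necessarily of size at most $j$, such that
\[
(K_T)_\rho=K(P\cap T\cap\Gamma(B),\,Q\cap T\cap\Gamma(A))
\]
has homology in degree $D-|\rho|$.
\end{proof}

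\begin{lemma}\label{cores}
Let $G=G(n,p)$ and $0\leq j<b$. Suppose that $\kappa=(D-1)/2-j-L$ is positive, and put $t=2D+2(D+1)L/\kappa$. If
\[
4t^D\leq p^{-\kappa(j+1)/2},
\]
then with probability at least $1-1/n$ every cluster has a $j$-core of size at most $t$.
\end{lemma}

\begin{proof}
Given a cluster, let $T$ initially be the vertex set of one of its blocks. Passing to an adjacent block changes at most two vertices. So if $T$ is not a $j$-core, some block of the cluster has exactly $i$ vertices outside $T$, where $i\in\{j+1,j+2\}$. Add these vertices to $T$. Continue until $T$ is a $j$-core or at least $2(D+1)L/\kappa$ vertices have been added. Since $j+2\leq D$, we always have $|T|\leq t$. It suffices to bound the probability of the second outcome.

If a step adds $i_1$ left and $i_2$ right vertices of a block, the number of edges of that block meeting the new vertices is
\[
i_1b+i_2a-i_1i_2\ \geq\ i\left(\frac{D-1}2-j\right)=i(L+\kappa).
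\]
For $j\geq1$, this follows from $b\geq(D-1)/2$ and $i_1i_2\leq i^2/4\leq ij$. For $j=0$, either $i_1i_2=0$, or $i_1=i_2=1$ and the left side is $D-1$. The edges counted at different steps are distinct.

There are at most $n^D$ choices for the first block. At each step there are at most $n^i$ choices for the new vertices, and then at most $t^D$ for the block. So the expected number of runs with $h$ steps, of prescribed sizes, which end in the second outcome is at most
\[
n^D\prod_{\text{steps}}t^Dp^{\kappa i}\ \leq\ n^D4^{-h}\prod_{\text{steps}}p^{\kappa i/2}\ \leq\ 4^{-h}n^Dp^{(D+1)L}=\frac{4^{-h}}n.
\]
Now sum over the $2^h$ choices of sizes and over $h\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Call $(P,Q)$ \emph{$r$-minimal} if $\HH_r(K(P,Q))\neq0$ and the pair is minimal under inclusion with this property. If $r\geq1$, then $P$ and $Q$ are nonempty by Lemma \ref{dom}, and \eqref{les} gives
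\begin{equation}\label{minimal}
\HH_{r-1}(K(P-v,\,Q\cap\Gamma(v)))\neq0\qquad\text{for every }v\in P,
\end{equation}
and similarly for $v\in Q$. Thus homology in degree $r$ for one pair forces homology in degree $r-1$ for another. It is therefore enough to prove vanishing, for all pairs, in a single degree $D$ with $2\leq D\leq D_0$.

\smallskip
(1) Take $D=\lfloor2L\rfloor+2$ and $j=0$. Then $\kappa>0$ and $t$ are constants, so Lemma \ref{cores} applies for large $n$. Assume its conclusion. If some pair has homology in degree $D$, Lemma \ref{localize} gives a $D$-minimal pair with $m=|P\cup Q|\leq t$. By \eqref{minimal} and Lemma \ref{dom}, the graph $G[P\cup Q]$ has minimum degree at least $D-1$. The expected number of such subgraphs on $m$ vertices is
\[
O(n^mp^{m(D-1)/2})=O(p^{\kappa m})=o(1).
\]

\smallskip
(2) Let $C_1$ be a large integer depending on $c$, and put
\[
j=\lceil\sqrt L\log L\rceil,\qquad r=\lceil2L\rceil+C_1j,\qquad D=r+2j,\qquad\xi=\frac{3\log L}{j}.
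\]
Then $\kappa=(r-1)/2-L\geq C_1j/3$. For large $L$ we have $D\leq3L$ and $t\leq L^2$. So $4t^D=\exp(O(L\log L))$, whereas $p^{-\kappa(j+1)/2}=\exp(\Omega(L\log^2L))$. Thus Lemma \ref{cores} applies, and we assume its conclusion.

Suppose some pair has homology in degree $D$. Lemma \ref{localize} gives an $r_0$-minimal pair $(P,Q)$ with $r_0\geq r+j$ and $|Q|\leq L^2$. If some $v\in P$ has at most $(1-\xi)|Q|$ neighbors in $Q$, use \eqref{minimal} to pass to an $(r_0-1)$-minimal pair whose right side lies in $Q\cap\Gamma(v)$, and repeat. This cannot happen $j$ times, since $(1-\xi)^jL^2<1$ and the right side stays nonempty. So we reach a pair with $|P|,|Q|\geq r$ in which every vertex of $P$ misses at most $\xi|Q|$ vertices of $Q$. By averaging, there are $r$-element sets $P'\subseteq P$ and $Q'\subseteq Q$ such that at most $\xi r^2$ pairs in $P'\times Q'$ are nonadjacent.

We show that w.h.p.\ no such $P',Q'$ exist. Put $i=|P'\cap Q'|$ and $m=|P'\cup Q'|=2r-i$. The number of two-element sets $\{u,v\}$ with $u\in P'$ and $v\in Q'$ is
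\[
r^2-\frac{i(i+1)}2=\frac{m(r-1)}2+\frac{(r-i)(i+2)}2\geq\frac{m(r-1)}2.
\]
For given $m$ there are at most $(3n)^m$ choices of $(P',Q')$, and at most $(r^2+1)^{\xi r^2}$ choices of the nonadjacent pairs. Since $m\geq r$, the probability in question is at most
\[
\sum_{m=r}^{2r}\left[3p^\kappa\left(\frac{r^2+1}p\right)^{\xi r}\right]^m.
\]
Here $\xi r\leq9\sqrt L$, so $((r^2+1)/p)^{\xi r}\leq p^{-C_2j}$, where $C_2$ depends only on $c$. Taking $C_1\geq3C_2+3$ bounds the bracket by $3p^j=o(1)$. The sum then tends to zero.
\end{proof}

\section{Connectivity and the Lov\'asz Bound}\label{connsec}

To pass from homology to connectivity we need the fundamental group.

\begin{lemma}\label{simply}
Fix $\zeta>0$, and let $G=G(n,p)$ with $np^2\geq n^\zeta$. Then w.h.p.\ $\N(G)$ is simply connected.
\end{lemma}

\begin{proof}
W.h.p.\ all degrees are $(1+o(1))np$ and any two vertices have a common neighbor. In particular, $\N(G)$ is connected.

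Fix a vertex $x$. For each vertex $y$, possibly equal to $x$, use the edges at $x$ and $y$ to choose disjoint sets $X\subseteq\Gamma(x)$ and $Y\subseteq\Gamma(y)$ of size $\lfloor np/3\rfloor$, avoiding $x$ and $y$. Since $p|Y|=\Omega(n^\zeta)$, the following holds except with probability $\exp(-n^{\Omega(1)})$: the bipartite graph between $X$ and $Y$ is connected, and every vertex other than $x$ has a neighbor in $Y$. So w.h.p., for every $y$ and all $w,w'\in\Gamma(x)$, there is a walk
\[
w=w_0,\ u_1,\ w_1,\ \ldots,\ u_m,\ w_m=w'
\]
in $G$ with all $w_i\in\Gamma(x)$ and all $u_i\in\Gamma(y)$. Each set $\{y,w_{i-1},w_i\}$ lies in $\Gamma(u_i)$, so it is a face of $\N(G)$. Hence the path $w,y,w'$ is homotopic, with fixed ends, to a path in the simplex $\Gamma(x)$.

Given an edge $\{y,z\}$ of $\N(G)$, choose $u\in\Gamma(\{y,z\})$ and $w\in\Gamma(\{u,x\})$. Then $\{y,w,z\}$ is a face, so the edge can be replaced by the path $y,w,z$. Every loop is thus freely homotopic to a concatenation of paths $w,y,w'$ as above, and so to a loop in $\Gamma(x)$.
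\end{proof}

For comparison, we recall Kahle's vanishing results.

\begin{theorem}[\cite{kahle}]
Let $G=G(n,p)$. If $p=1/2$ and $\ep>0$ is fixed, then w.h.p.\ $\tilde H_k(\N(G);\Z)=0$ for $k\leq(1-\ep)\log_2n$ and for $k\geq(4+\ep)\log_2n$. If $k$ is fixed and $p=n^{-\alpha}$ with $0<\alpha<1/(k+2)$, then w.h.p.\ $\N(G)$ is $k$-connected.
\end{theorem}

Our first main theorem shrinks the window from $[L,4L]$ to $(2+o(1))L$.

\begin{theorem}\label{densemain}
Fix $c<1$, and let $G=G(n,p)$ with $p\leq c$ and $L\to\infty$. There is a constant $C=C(c)$ such that w.h.p.\ the interval
\[
\big[\,2L-C\log^2L,\ \ 2L+C\sqrt L\log L\,\big]
\]
contains $\conn\N(G)$ and every $k$ with $\tilde H_k(\N(G);\Z)\neq0$. In particular, for fixed $p\in(0,1)$, w.h.p.
\[
\conn\N(G)+3=(1+o(1))\,\omega(G).
\]
\end{theorem}

\begin{proof}
Vanishing below the interval is Theorem \ref{denselow}. Above it, Theorem \ref{high} and Lemma \ref{susp} give vanishing over every field, and hence over $\Z$. Since $p=n^{-o(1)}$, Lemma \ref{simply} applies. By the Hurewicz theorem, $\conn\N(G)+1$ is then the least dimension with nonzero reduced homology, and such a dimension exists by Lemma \ref{susp}. Enlarging $C$ gives the claim about connectivity. Finally, $\omega(G)=(2+o(1))L$ w.h.p.\ for fixed $p$ \cite[Chapter 11]{bollobas}.
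\end{proof}

For sparser graphs the answer is exact. It shows that the exponent for the vanishing of $\tilde H_k$ is $2/(k+2)$, so that Theorem \ref{sparselow} is best possible in this respect.

\begin{theorem}\label{sparsemain}
Fix $0<\alpha<1$ with $2/\alpha\notin\Z$. Let $G=G(n,n^{-\alpha})$ and $d=\lfloor2/\alpha\rfloor-1$. Then w.h.p.\ $\tilde H_k(\N(G);\Z)=0$ for all $k\neq d$, and $\tilde H_d(\N(G);\Z)$ is free and nonzero. If moreover $\alpha<1/2$, then w.h.p.\ $\N(G)$ is homotopy equivalent to a wedge of $d$-spheres, and
\[
\conn\N(G)+3=\omega(G).
\]
\end{theorem}

\begin{proof}
We have $\alpha(d+1)<2$, so Theorem \ref{sparselow} gives vanishing for $k\leq d-1$. Theorem \ref{high} and Lemma \ref{susp} give vanishing for $k\geq d+1$ over every field. By the universal coefficient theorem, the integer homology vanishes above $d$ and is torsion-free in dimension $d$. It is nonzero there by Lemma \ref{susp}.

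If $\alpha<1/2$, then $d\geq3$, and $\N(G)$ is simply connected by Lemma \ref{simply}. By the Hurewicz theorem, a basis of $\tilde H_d$ is represented by a map from a wedge of $d$-spheres. This map is a homotopy equivalence by Whitehead's theorem (see \cite{hatcher}). Thus $\conn\N(G)=d-1$. The threshold for containing an $r$-clique is $n^{-2/(r-1)}$ \cite[Chapter 4]{bollobas}, so w.h.p.\ $\omega(G)=d+2$.
\end{proof}

Lov\'asz's bound belongs to a hierarchy of topological bounds studied by Matou\v sek and Ziegler \cite{mz}. At its top is a bound coming from the box complex $B(G)$, a finite complex with a free $\Z_2$-action which is homotopy equivalent to $\N(G)$. Write $\idx B(G)$ for the least $m$ such that $B(G)$ has an equivariant map to the antipodal sphere $S^m$. Then
\[
\max\{\omega(G),\ \conn\N(G)+3\}\leq\idx B(G)+2\leq\chi(G).
\]
The $K_{l,m}$-theorem of Csorba, Lange, Schurr, and Wassmer \cite{clsw} bounds this index by $(4+o(1))L$ when $p$ is fixed. We can now determine it.

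\begin{corollary}\label{index}
Let $G=G(n,p)$. For fixed $p\in(0,1)$, w.h.p.\ $\idx B(G)+2=(1+o(1))\omega(G)$. For $p=n^{-\alpha}$ with $0<\alpha<1$ and $2/\alpha\notin\Z$, w.h.p.\ $\idx B(G)+2=\omega(G)$.
\end{corollary}

\begin{proof}
Put $X=B(G)$. By Theorem \ref{high} and Lemma \ref{susp}, it suffices to show that $\idx X\leq m$ whenever $m\geq1$ and the homology of $X$ over every field vanishes above dimension $m$. In that case $H^i(X;A)=0$ for $i>m$ and every abelian group $A$.

We claim that $H^i(X/\Z_2;A)=0$ for $i>m$ and every $\Z[\Z_2]$-module $A$, taken as local coefficients. This is clear for $i>\dim X$, and we use descending induction. Let $A'$ be the kernel of the surjection $\Z[\Z_2]\otimes_\Z A\to A$. The cohomology of $X/\Z_2$ with coefficients in $\Z[\Z_2]\otimes_\Z A$ is $H^*(X;A)$. So there is an exact sequence
\[
H^i(X;A)\longrightarrow H^i(X/\Z_2;A)\longrightarrow H^{i+1}(X/\Z_2;A'),
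\]
which proves the claim. The obstructions to an equivariant map $X\to S^m$ lie in the groups $H^{i+1}(X/\Z_2;\pi_i(S^m))$ with $i\geq m$ \cite[Section II.3]{tomdieck}, and these all vanish.
\end{proof}

\section{Further Remarks}\label{last}

It is stated in \cite{kahle} that, for $p=1/2$, the connectivity of $\N(G)$ is at most about $\frac23\omega(G)$. Theorem \ref{densemain} shows that this is not so. As we understand the argument given there, it rests on the following criterion: a maximal $r$-clique yields a retraction of $\N(G)$ onto $S^{r-2}$, unless each of its $(r-1)$-subsets has a common neighbor outside the clique. That criterion fails in general.

\begin{example}\label{retract}
{\rm Let $r\geq3$, and form $G$ from the complete graph on $r+1$ vertices by adding a vertex $v$ joined to $r-1$ of them. Then $\Gamma(v)\cup\{v\}$ is a maximal $r$-clique, and no subset of it containing $v$ has a common neighbor outside the clique.

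Choose a vertex $w\neq v$ not adjacent to $v$. Since $\Gamma(v)\subseteq\Gamma(w)$, the link of $v$ in $\N(G)$ is a cone with apex $w$. So $\N(G)$ is homotopy equivalent to $\N(G)-v$, which is the boundary of an $r$-simplex. Thus $\N(G)\simeq S^{r-1}$, and it does not retract onto $S^{r-2}$.}
\end{example}

The vanishing theorems of \cite{kahle} are unaffected, and our proofs use no result from that paper.

We have determined the leading term in Question \ref{mainq}, but not the lower-order ones. The two error terms in Theorem \ref{densemain} come from different arguments, and we have no reason to think either is sharp.

\begin{question}
For $G=G(n,1/2)$, does all the homology of $\N(G)$ lie within $O(\log\log n)$ of dimension $2\log_2n$?
\end{question}

Likewise, we made no attempt to optimize the power of the logarithm in Theorem \ref{sparselow}.

\begin{question}
For fixed $k\geq1$, is there a sharp threshold for the vanishing of $\tilde H_k(\N(G(n,p));\Z)$ at $n^2p^{k+2}=c_k(\log n)^{e_k}$, for suitable constants $c_k$ and $e_k$?
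\end{question}

\end{document}
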